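# Self-Similar Energies on Arbitrary Finitely Ramified Fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that every connected, finitely ramified self-similar set satisfying the open set condition carries a regular self-similar energy, once the generating maps are replaced by sufficiently long compositions and the weights are suitably chosen. The post-critical set may be infinite, no symmetry is needed, and the result holds for $p$-energies with any $1<p<\infty$. It also covers all connected P.C.F. self-similar sets. Finite ramification cannot be dropped: we exhibit six similarities of $\mathbb R^3$, satisfying the open set condition, whose attractor is connected and has no self-similar Dirichlet form, whatever the level, the weights and the reference measure.*

MSC: 31C25, 28A80. Key Words: Dirichlet Forms, Fractals, Eigenforms, $p$-Energies

## 1. Introduction

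Let $\psi_1,\dots,\psi_k$ be contractive similarities of $\mathbb R^\nu$, and let $K$ be the nonempty comp 
set such that $K=\psi_1(K)\cup\dots\cup\psi_k(K)$. Suppose that $K$ is connected. Analysis on $K$ starts from a *self-similar energy*, that is, a Dirichlet form satisfying

$$\mathcal E(u)=\sum_{i=1}^k r_i\,\mathcal E(u\circ\psi_i)\tag{1.1}$$

for some positive weights $r_i$. Such an energy provides a Laplacian and a diffusion on $K$. It is called *regular* when all the weights exceed $1$.

The set $K$ is *finitely ramified* if the pieces $\psi_i(K)$ meet in finite sets. Pulling the intersection points back by the maps, again and again, produces the post-critical set. When this set is finite we are in Kigami's P.C.F. class [13]. There (1.1) reduces to an eigenvalue problem for a nonlinear renormalization operator in finite dimension, whose solutions are called eigenforms. Peirone [17] found a verifiable necessary and sufficient condition for an eigenform to be unique. His criterion starts from a known eigenform, and so leaves open the question that comes first: which fractals have a self-similar energy at all?

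For prescribed weights on P.C.F. sets, existence was studied by Lindstrøm [14], Sabot [19] and Metz [15]. Hambly, Metz and Teplyaev [8] obtained eigenforms by choosing the weights. The closest result to ours is due to Peirone [16]. He considers P.C.F. sets in which every boundary point is the fixed point of one of the maps and belongs to a single piece. He proves that a regular eigenform exists if the maps are replaced by their compositions of a suitable length, which generate the same fractal. He later showed that this replacement cannot be avoided [18]. The analogous $p$-energies were introduced in [10]. Cao, Gu and Qiu [4] construct them on P.C.F. sets under a boundedness condition on the iterates of the renormalization operator.

Post-critical finiteness is a strong restriction. If an intersection point moves with a parameter, its orbit is typically infinite, and renormalization is no longer a finite-dimensional problem. To our knowledge, existence in this situation was known only for special families, such as the gaskets with an added rotated triangle treated by Cao [3]. Constructions on infinitely ramified sets, from [2] to [6], use symmetry. Cao and Qiu [5] found a carpet-like set with no self-similar energy having equal weights.

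In this paper we show that post-critical finiteness is not needed. For every $p\in(1,\infty)$ and every sufficiently fine refinement of the generating system, we construct a regular self-similar $p$-energy on each of the following (Theorems 5.3 and 6.2):

- every connected, finitely ramified self-similar set in $\mathbb R^\nu$ satisfying the open set condition;
- every connected, finitely ramified self-similar set in the plane;
- every connected P.C.F. self-similar set, with no assumption on its boundary.

One could then hope that refining the system and choosing the weights always produces an energy. This is false, even if regularity is not required. Theorem 7.1 gives a connected self-similar set in $\mathbb R^3$, satisfying the open set condition, on which no refinement carries a self-similar Dirichlet form.

The existence proof goes as follows. We cut $K$ at a finite set which every large connected subset must meet many times. Almost all cells receive a huge weight, and the resistance is concentrated in small gates beside the cut points. Each gate has only two terminals, so one weight adjusts its conductance exactly, whatever form is placed in the cells. The renormalized form then satisfies bounds that do not depend on the bounds assumed for the original one.

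Choosing very unequal weights is an idea from [8] and [16], and passing to the limit from finite approximations is the strategy of [3]. A further difficulty here is that upper bounds on capacities do not define a convex set of forms. We deal with it by inserting resistors in series, which turn out to vanish at the fixed point. We do not address uniqueness outside the P.C.F. class.

## 2. Notation and Preliminary Results

Until Section 6, $(K,d)$ is a compact connected metric space of diameter $1$, and $\psi_1,\dots,\psi_k$ are continuous one-to-one maps of $K$ into itself whose images cover $K$. We write $B(x,s)$ for closed balls and $B^\circ(x,s)$ for open ones. For a word $w=i_1\cdots i_n$ put $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}$ and $K_w=\psi_w(K)$.

A *refinement* is a finite set $\mathcal W$ of nonempty words such that every infinite sequence of letters has exactly one initial segment in $\mathcal W$. The words of length $n$ form a refinement, called *level $n$*. The concatenations of $j$ words of $\mathcal W$ form a refinement $\mathcal W^j$. The *cells* $K_w$, $w\in\mathcal W$, are connected and cover $K$. A *junction point* of $\mathcal W$ is a point lying in two different cells.

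We make two assumptions.

**(F)** $K_i\cap K_j$ is finite for $i\ne j$.

**(O)** For every $\rho\in(0,1)$ there is a refinement $\mathcal W_\rho$ such that $\psi_w$ is $\rho$-Lipschitz for all $w\in\mathcal W_\rho$. The number of cells of $\mathcal W_\rho$ that meet a ball of radius $4\rho$ is bounded independently of the ball and of $\rho$.

**Lemma 2.1.** *There is a positive integer $D$ such that the following hold for all $\rho$, with $\varepsilon=1/(D+1)$.*

*i) A ball of radius $4\rho$ meets at most $D$ cells of $\mathcal W_\rho$ and contains at most $D$ of its junction points.*

*ii) Every point has arbitrarily small closed connected neighbourhoods with at most $D$ boundary points. In particular, $K$ is locally connected.*

*iii) Let $x\in K$. Every interval of length $h$ in $(0,4\rho)$ has an open subinterval of length $\varepsilon h$ containing none of the distances from $x$ to the junction points of $\mathcal W_\rho$.*

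Proof. Two different words of a refinement have the form $uiw'$ and $ujw''$ with $i\ne j$, so their cells meet inside $\psi_u(K_i\cap K_j)$. Thus i) follows from (F) and (O). For ii), take the union of the cells of $\mathcal W_\rho$ containing the point. Its boundary consists of junction points. For iii), note that at most $D$ distances fall in the interval. ∎

Fix $p\in(1,\infty)$. A *network form* on a finite set $V$ is a functional $\sum c_{xy}|u(x)-u(y)|^p$ with $c_{xy}\ge0$. The *trace* on $F\subseteq V$ of a functional $E$ on $\mathbb R^V$ is

$$[E]_F(u)=\min\{E(v): v=u\text{ on }F\}.$$

Following [4], we work with traces of network forms and their limits. Let $\mathcal D(V)$ be the set of finite pointwise limits of traces on $V$ of network forms on finite supersets of $V$.

**Lemma 2.2.** *i) If $E\in\mathcal D(V)$, then $E^{1/p}$ is a seminorm vanishing on the constants, and $E(\phi\circ u)\le E(u)$ for every $1$-Lipschitz $\phi$. If $p=2$, then $E$ is a quadratic form.*

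*ii) A pointwise bounded subset of $\mathcal D(V)$ is relatively compact for locally uniform convergence, and traces depend continuously on $E$.*

*iii) These classes of forms are closed under traces, positive multiples and sums. The summands may be defined on different, possibly overlapping, sets.*

Proof. The properties in i) pass from network forms to their traces and to limits. A pointwise bounded family of seminorms in finite dimension is equi-Lipschitz. By i), the minimum defining a trace may be taken over functions with values between $\min u$ and $\max u$. This gives ii). For traces of network forms, iii) is seen by using disjoint sets of auxiliary points, and it passes to limits by ii). ∎

For disjoint $X,Y\subseteq V$ put

$$\operatorname{cap}_E(X,Y)=\min\{E(u): u=1\text{ on }X,\ u=0\text{ on }Y\}.$$

The minimum is attained at a function with values in $[0,1]$.

A *regular self-similar $p$-energy* for $\mathcal W$ is a functional $\mathcal E:C(K)\to[0,\infty]$ with the following properties, where $\mathcal F=\{\mathcal E<\infty\}$.

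**(E1)** $\mathcal E^{1/p}$ is a seminorm on the linear space $\mathcal F$, it vanishes on the constants, and it makes $\mathcal F/\mathbb R$ a Banach space. Moreover $\operatorname{osc}u\le\mathcal E(u)^{1/p}$.

**(E2)** $\mathcal F$ is dense in $C(K)$.

**(E3)** $\mathcal E(\phi\circ u)\le\mathcal E(u)$ for every $1$-Lipschitz $\phi$. If $p=2$, then $\mathcal E$ is a quadratic form on $\mathcal F$.

**(E4)** There are weights $r_w>1$ such that $\mathcal E(u)=\sum_{w\in\mathcal W}r_w\,\mathcal E(u\circ\psi_w)$ for all $u\in C(K)$.

## 3. Cut Sets and Gates

Let $Q\subseteq K$ be finite and nonempty. The components of $K\setminus Q$ are open, and their boundaries are nonempty subsets of $Q$. A connected neighbourhood of $q\in Q$ containing no other point of $Q$ meets only components that have $q$ on their boundary.

Call a component a *link* if its boundary has at least two points. Let $\mathcal G(Q)$ be the graph whose vertices are the points of $Q$ and the links, with an edge $(q,C)$ whenever $q\in\partial C$.

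**Lemma 3.1.** *There is $N\ge D$ such that for every integer $L\ge2$ there is a finite set $Q$ with these properties.*

*i) Every connected subset of $K$ of diameter at least $\varepsilon/6$ contains at least $L$ points of $Q$.*

*ii) $\mathcal G(Q)$ is connected and has at most $NL$ edges.*

Proof. Let $Q_0$ be the set of junction points of $\mathcal W_{\varepsilon/12}$. Around each $z\in Q_0$ take $L$ neighbourhoods as in Lemma 2.1 ii), all inside $B(z,\varepsilon/24)$ and each contained in the interior of the preceding one. Let $Q$ be the union of all their boundaries, so that $\#Q\le DL\,\#Q_0$.

A connected set of diameter at least $\varepsilon/6$ is not contained in a cell of $\mathcal W_{\varepsilon/12}$, so it contains some $z\in Q_0$. It is not contained in $B(z,\varepsilon/24)$ either. Hence it meets the $L$ disjoint boundaries around $z$, which proves i).

Given $q\in Q$, take a neighbourhood $U$ as in Lemma 2.1 ii) containing no other point of $Q$. Each link adjacent to $q$ meets both $U$ and its complement, hence $\partial U$. So at most $D$ links are adjacent to $q$, and we can take $N=D^2\#Q_0$.

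Finally, attach to each $q$ the components whose boundary is $\{q\}$. A splitting of the vertices into two classes with no edge between them would then split $K$ into two open sets. So $\mathcal G(Q)$ is connected. ∎

Fix $L$ and $Q$. By i), all components of $K\setminus Q$ have diameter less than $\varepsilon/6$. Choose $\delta\le\varepsilon/6$ so small that the balls $B(q,\delta)$, $q\in Q$, are disjoint, and that $B(q,\delta)$ meets only components having $q$ on their boundary.

For a link $C$, the set $C\setminus\bigcup_qB^\circ(q,\delta)$ is compact and nonempty. Since $C$ is open, connected and locally connected, this set lies in a compact connected set $H_C\subseteq C$. Now let $\rho$ be any number such that

$$0<4\rho<\delta,\qquad 4\rho<\operatorname{dist}(H_C,Q)\quad\text{for every link }C.\tag{3.1}$$

From now on, cells and junction points are those of $\mathcal W=\mathcal W_\rho$. By Lemma 2.1 iii), for each $q\in Q$ there is $s_q\in(2\rho,3\rho)$ such that

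$$|d(q,y)-s_q|\ge\varepsilon\rho/2\quad\text{for every junction point }y.\tag{3.2}$$

For an edge $e=(q,C)$ put $\Sigma_e=\{x\in C:d(q,x)=s_q\}$. The cells meeting $\Sigma_e$ are the *resistive cells* of $e$. There are at most $D$ of them. They lie in $\{\rho<d(q,\cdot)<4\rho\}$, so they miss $Q$ and are contained in $C$.

All cells that are not resistive for any edge are called *free*. The components of the union of the free cells are called *islands*. No island meets any $\Sigma_e$.

The cells that meet $Q$ or some $H_C$ are free. Let $Z_q$ be the island containing $q$, and let $Z_C$ be the island containing $H_C$. We call these islands *hubs*.

**Lemma 3.2.** *The hubs $Z_q$ and $Z_C$ are all distinct, $Z_q\subseteq B(q,\varepsilon/6)$, and $Z_C\subseteq C$. Every other island lies in $C\cap B(q,\delta)$ for exactly one edge $e=(q,C)$.*

*Let the* gate *$Y_e$ be the union of the resistive cells of $e$ and of these other islands in $C\cap B(q,\delta)$. Then:*

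*i) different gates are disjoint, and $Y_e$ meets no hub except $Z_q$ and $Z_C$;*

*ii) $d(q,\cdot)<s_q$ on $Y_e\cap Z_q$, and $d(q,\cdot)>s_q$ on $Y_e\cap Z_C$;*

*iii) every component of $Y_e$ meets $Z_q\cup Z_C$, and some component meets both hubs.*

Proof. Let $X_q$ be the union of $\{q\}$, the components with boundary $\{q\}$, and the sets $C\cap B^\circ(q,s_q)$ for the links $C$ adjacent to $q$. This set is open, and its boundary lies in $\bigcup_C\Sigma_{(q,C)}$. Therefore each island is contained in $X_q$ or disjoint from it.

It follows that $Z_q\subseteq X_q\subseteq B(q,\varepsilon/6)$. The hub $Z_C$ is disjoint from every $X_q$, because $H_C$ is. In particular $Z_C$ misses $Q$, and so lies in $C$. This proves the first sentence and ii).

An island that is not a hub misses $Q$, so it lies in a component $C$. If $\partial C=\{q\}$, then $C\cup\{q\}$ would be connected and covered by free cells, hence contained in $Z_q$. So $C$ is a link. The island misses $H_C$, so it lies in a single ball $B(q,\delta)$, and then $q\in\partial C$. Thus $Y_{(q,C)}\subseteq C\cap B(q,\delta)$, and i) follows.

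A component of $Y_e$ meeting no hub would be open and closed in $K$, which is impossible. Let $Y$ be the union of $Z_q$ and the components of $Y_e$ that meet $Z_q$. The set $Y\cap C$ is nonempty, since $Z_q$ is a neighbourhood of $q$. If $Y$ missed $Z_C$, then by i) $Y\cap C$ would be a proper open and closed subset of $C$. This proves iii). ∎

Thus $K$ is divided into hubs and gates, arranged like the vertices and edges of $\mathcal G(Q)$.

## 4. Choice of the Weights

Put

$$A=(10N)^p,\qquad \kappa=10^p(NL)^{p-1}.$$

The point of the construction is that $A$ does not depend on $L$. So we can fix $L$ so large that

$$\kappa\ge 2AD\,(120D)^p.\tag{4.1}$$

Take $Q$, $\rho$ and $\mathcal W$ as in Section 3. Put $n=\#\mathcal W$ and fix $M\ge(120\,nNL)^p$.

Let $J$ be the set of junction points, and let $J_0=\bigcup_{w\in\mathcal W}\psi_w^{-1}(J)$. Let $V\subseteq K$ be any finite set containing $J_0$, and put $V'=\bigcup_{w\in\mathcal W}\psi_w(V)$. Note that $V'\cap K_w=\psi_w(V)$. For $E\in\mathcal D(V)$ define

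$$c(E)=\max\{\operatorname{cap}_E(X,Y): X,Y\subseteq V,\ \#(X\cup Y)\le D,\ \operatorname{dist}(X,Y)\ge\varepsilon\}.$$

We call $E$ *admissible* if $c(E)\le2A$ and $\operatorname{osc}u\le3E(u)^{1/p}$ for all $u$.

**Proposition 4.1.** *To every admissible $E$ one can associate weights $r_w(E)$, $w\in\mathcal W$, that depend continuously on $E$ and lie in a compact subinterval of $[2,\infty)$ independent of $E$ and $V$. For these weights, the form*

$$G(v)=\sum_{w\in\mathcal W}r_w(E)\,E(v\circ\psi_w),\qquad v\in\mathbb R^{V'},$$

*satisfies:*

*i) $\operatorname{osc}v\le\frac13G(v)^{1/p}$ for all $v$;*

*ii) $\operatorname{cap}_G(X,Y)\le A$ for all $X,Y\subseteq V'$ with $\operatorname{dist}(X,Y)\ge\varepsilon/2$.*

Proof. For an edge $e=(q,C)$ define

$$\Gamma_e(v)=\sum_{K_w\subseteq Y_e\text{ resistive}}E(v\circ\psi_w)+M\sum_{K_w\subseteq Y_e\text{ free}}E(v\circ\psi_w).$$

Let $\gamma_e$ be the minimum of $\Gamma_e$ over the functions equal to $1$ on $Z_q$ and to $0$ on $Z_C$. It depends continuously on $E$ by Lemma 2.2.

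*Bounds on $\gamma_e$.* Intersecting cells share a point of $V'$. Hence the oscillation of $v$ on a connected union of cells is at most the sum of its oscillations on those cells. For every component $Y$ of $Y_e$ this gives

$$\operatorname{osc}_Yv\le3\big(D+nM^{-1/p}\big)\Gamma_e(v)^{1/p}\le6D\,\Gamma_e(v)^{1/p}.\tag{4.2}$$

By Lemma 3.2 iii), we get $\gamma_e\ge(6D)^{-p}$.

For an upper bound, prescribe the value $1$ where $d(q,\cdot)<s_q$ and the value $0$ where $d(q,\cdot)>s_q$, on the junction points and free cells of $Y_e$. This function is constant on each free cell. By Lemma 3.2 ii) it has the required values on the two hubs.

A resistive cell $K_w$ has at most $D$ junction points. By (3.2), those with value $1$ are at distance at least $\varepsilon\rho$ from those with value $0$. Since $\psi_w$ is $\rho$-Lipschitz, their preimages are at distance at least $\varepsilon$. So the function extends to the cell with $E(v\circ\psi_w)\le2A$. Therefore

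$$(6D)^{-p}\le\gamma_e\le2AD.\tag{4.3}$$

*The weights.* Put $t_e=\kappa/\gamma_e$. Give the weight $t_e$ to the resistive cells of $Y_e$, the weight $Mt_e$ to its free cells, and the weight $M$ to the cells of the hubs. By (4.1) and (4.3),

$$(120D)^p\le t_e\le(6D)^p\kappa.$$

So the weights are continuous in $E$ and lie in a fixed compact subinterval of $[2,\infty)$. The contribution of the gate $Y_e$ to $G$ is $G_e=t_e\Gamma_e$.

*Proof of i).* Suppose $G(v)\le1$. On each hub the oscillation of $v$ is at most

$$\eta:=3nM^{-1/p}\le\frac1{40NL}.$$

For each vertex $\xi$ of $\mathcal G(Q)$, choose a value $v_\xi$ taken by $v$ on $Z_\xi$.

Let $e=(q,C)$, and suppose for instance that $v_q-v_C>2\eta$. Truncate $v$ at the levels $v_C+\eta$ and $v_q-\eta$. The result is constant on each of the two hubs, and $\Gamma_e$ does not increase. Hence $(v_q-v_C-2\eta)^p\gamma_e\le\Gamma_e(v)$. In all cases, then,

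$$|v_q-v_C|\le2\eta+\big(G_e(v)/\kappa\big)^{1/p}.$$

Sum this along a simple path in $\mathcal G(Q)$ and apply Hölder's inequality. Any two of the values $v_\xi$ differ by at most

$$2\eta NL+(NL)^{1-1/p}\kappa^{-1/p}\le\tfrac1{20}+\tfrac1{10}.$$

By (4.2), the oscillation of $v$ on a component of a gate is at most $6Dt_e^{-1/p}\le1/20$. Each such component meets a hub. So every value of $v$ is within $\eta+1/20$ of some $v_\xi$. Altogether $\operatorname{osc}v\le3/10$, and i) follows by homogeneity.

*Proof of ii).* We may suppose $X$ and $Y$ nonempty. Let $\mathcal X$ be the set of vertices of $\mathcal G(Q)$, points or links, at distance at most $\varepsilon/6$ from $X$. Define $\mathcal Y$ in the same way.

The union of the vertices on a path from $\mathcal X$ to $\mathcal Y$ is a connected subset of $K$ of diameter at least $\varepsilon/6$. By Lemma 3.1 it contains at least $L$ points of $Q$, so the path has at least $L$ edges. Hence the function

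$$f(\xi)=\big(1-\operatorname{dist}_{\mathcal G(Q)}(\xi,\mathcal X)/L\big)^+$$

equals $1$ on $\mathcal X$, equals $0$ on $\mathcal Y$, and varies by at most $1/L$ along each edge.

Put $v=f(\xi)$ on the hub $Z_\xi$. On the gate $Y_{(q,C)}$ put $v=f(C)+(f(q)-f(C))v_e$, where $v_e$ is a minimizer for $\gamma_e$. These definitions agree by Lemma 3.2 i).

If a point of $X$ lies in a hub $Z_\xi$, then $\xi\in\mathcal X$. If it lies in a gate $Y_{(q,C)}$, then both $q$ and $C$ belong to $\mathcal X$. So $v=1$ on $X$, and likewise $v=0$ on $Y$. Finally,

$$G(v)\le\sum_et_e\gamma_eL^{-p}\le NL\cdot\kappa L^{-p}=A.\qquad∎$$

## 5. Existence of a Self-Similar Energy

Choose a countable dense set $V_*\subseteq K$ that contains $J$ and is closed under all the maps $\psi_w$ and $\psi_w^{-1}$, $w\in\mathcal W$. Write it as the increasing union of finite sets $V_m\supseteq J_0$.

Put $V_m'=\bigcup_w\psi_w(V_m)$. These sets also increase to $V_*$. When the post-critical set is infinite, we cannot arrange that $V_m\subseteq V_m'$. We therefore choose maps $\sigma_m:V_m\to V_m'$ sending each point to a nearest point of $V'_m$.

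The displacement of $\sigma_m$ tends to $0$ uniformly, and each point of $V_*$ is fixed by $\sigma_m$ for large $m$. We consider only $m\ge3^p$ so large that the displacement is at most $\varepsilon/4$.

**Lemma 5.1.** *There are $E_m\in\mathcal D(V_m)$ and weights $r_w^{(m)}$, lying in a fixed compact subinterval of $[2,\infty)$, such that*

$$E_m(u)=\min_{v\in\mathbb R^{V_m'}}\Big\{G_m(v)+m\sum_{x\in V_m}|u(x)-v(\sigma_mx)|^p\Big\},\tag{5.1}$$

*where $G_m(v)=\sum_wr_w^{(m)}E_m(v\circ\psi_w)$. Moreover $\operatorname{osc}u\le E_m(u)^{1/p}$, and $\operatorname{cap}_{E_m}(X,Y)\le A$ whenever $\operatorname{dist}(X,Y)\ge\varepsilon$.*

Proof. Consider the set

$$\mathcal K=\{E\in\mathcal D(V_m):(\operatorname{osc}u)^p\le E(u)\le m\,\#V_m\,(\operatorname{osc}u)^p\ \text{ for all }u\}.$$

It is convex and compact by Lemma 2.2. It contains the form $m\min_t\sum_x|u(x)-t|^p$.

A form $E\in\mathcal K$ need not be admissible, so we place resistors in series with it when $c(E)$ is too large. Put $s=\min\{1,(c(E)/A-1)^+\}$. Define $\widetilde E=E$ if $s=0$, and otherwise

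$$\widetilde E(u)=\min_{v\in\mathbb R^{V_m}}\Big\{E(v)+s^{-1}\sum_{x\in V_m}|u(x)-v(x)|^p\Big\}.$$

The minimizer differs from $u$ by at most $(sE(u))^{1/p}$. Hence $E\mapsto\widetilde E$ is continuous, also at the forms where $s=0$.

The form $\widetilde E$ is admissible. Indeed, the inequality $\operatorname{osc}u\le\operatorname{osc}v+2\max|u-v|$ gives $\operatorname{osc}u\le3\widetilde E(u)^{1/p}$. If $c(E)\le2A$, then $c(\widetilde E)\le2A$ because $\widetilde E\le E$. If $c(E)>2A$, then $s=1$, and the choice $u=1_X$, $v=0$ gives $c(\widetilde E)\le D\le A$.

Let $G$ be the form that Proposition 4.1 associates to $\widetilde E$. Let $\Phi(E)$ be the right-hand side of (5.1) with $G$ in place of $G_m$. Proposition 4.1 i) gives

$$\operatorname{osc}u\le\big(\tfrac13+2m^{-1/p}\big)\Phi(E)(u)^{1/p}\le\Phi(E)(u)^{1/p}.$$

Taking $v$ constant gives the upper bound in the definition of $\mathcal K$. So $\Phi$ maps $\mathcal K$ continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point $E_m$.

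Suppose that $X,Y\subseteq V_m$ have distance at least $\varepsilon$. Then $\sigma_mX$ and $\sigma_mY$ have distance at least $\varepsilon/2$. Take $v$ from Proposition 4.1 ii) and put $u=v\circ\sigma_m$. This shows that $\operatorname{cap}_{\Phi(E)}(X,Y)\le A$ for every $E\in\mathcal K$.

In particular $c(E_m)\le A$. Hence $\widetilde E_m=E_m$, and the fixed point equation is (5.1). ∎

So far we control capacities only at the scale $\varepsilon$. The fixed point equation carries this control to all scales, which prevents distinct points from being identified in the limit.

**Lemma 5.2.** *For every $\tau>0$ there is $C_\tau$ such that, for all large $m$, $\operatorname{cap}_{E_m}(X,Y)\le C_\tau$ whenever $X,Y\subseteq V_m$ have distance at least $\tau$.*

Proof. The statement holds for $\tau=\varepsilon$. We assume it for some $\tau\le\varepsilon$ and prove it for $\tau/2$.

Put $h=\min\{\rho,\tau/10\}$. Since $\rho\le\varepsilon/10$ by (3.1), we have $\varepsilon h/\rho\ge\tau$. Cover $K$ by finitely many balls $B(x_i,h)$. By Lemma 2.1 iii), for each $i$ there is an interval $(\alpha,\alpha+\varepsilon h)\subseteq(h,2h)$ containing no distance from $x_i$ to a junction point.

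On $V_m'$, prescribe the value $1$ where $d(x_i,\cdot)\le\alpha$ and the value $0$ where $d(x_i,\cdot)\ge\alpha+\varepsilon h$. All junction points receive a value, so we can complete the function in each cell separately. Within a cell, the preimages of the two prescribed sets have distance at least $\varepsilon h/\rho\ge\tau$.

We obtain $v_i:V_m'\to[0,1]$, equal to $1$ on $B(x_i,h)$ and to $0$ outside $B(x_i,2h)$, with $G_m(v_i)$ bounded independently of $m$.

Now let $\operatorname{dist}(X,Y)\ge\tau/2$. For large $m$, the sets $\sigma_mX$ and $\sigma_mY$ have distance greater than $3h$. Put $v=\min\{1,\sum v_i\}$, where the sum runs over the balls $B(x_i,h)$ meeting $\sigma_mX$. Then $u=v\circ\sigma_m$ equals $1$ on $X$ and $0$ on $Y$. By (5.1), $E_m(u)\le G_m(v)$, which is bounded. ∎

**Theorem 5.3.** *Suppose that (F) and (O) hold, and let $1<p<\infty$. For every sufficiently small $\rho$, there is a regular self-similar $p$-energy on $K$ for the refinement $\mathcal W_\rho$.*

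Proof. Let $\rho$ satisfy (3.1). For each finite $F\subseteq V_*$, Lemma 5.2 shows that the traces $[E_m]_F$ are pointwise bounded. Pass to a subsequence along which $r_w^{(m)}\to r_w\ge2$ for every $w$, and $[E_m]_F\to E_F$ for every such $F$.

By Lemma 2.2, $[E_{\widetilde F}]_F=E_F$ when $F\subseteq \widetilde F$. For $u:V_*\to\mathbb R$ define

$$\mathcal E(u)=\sup_FE_F(u|_F)\in[0,\infty].$$

This is an increasing limit along the finite subsets of $V_*$. Hence $\mathcal E^{1/p}$ is subadditive and homogeneous, vanishes on the constants, and is lower semicontinuous for pointwise convergence. It also satisfies $\operatorname{osc}u\le\mathcal E(u)^{1/p}$ and (E3).

*Self-similarity.* Let $F\supseteq J_0$ be finite and put $F'=\bigcup_w\psi_w(F)$. For large $m$ we have $F\cup F'\subseteq V_m$, and $\sigma_m$ fixes $F'$. In (5.1), minimize over the values of $u$ outside $F'$. The cells interact only at junction points, all of which belong to $F'$. Therefore

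$$[E_m]_{F'}(u)=\min_{v\in\mathbb R^{F'}}\Big\{\sum_wr_w^{(m)}[E_m]_F(v\circ\psi_w)+m\sum_{x\in F'}|u(x)-v(x)|^p\Big\}.$$

The minimizers tend to $u$ as $m\to\infty$. By locally uniform convergence,

$$E_{F'}(u)=\sum_wr_wE_F(u\circ\psi_w).\tag{5.2}$$

Every finite subset of $V_*$ lies in some such $F'$. So (5.2) gives $\mathcal E(u)=\sum_wr_w\mathcal E(u\circ\psi_w)$ for all $u:V_*\to\mathbb R$.

*Continuity.* Iterating this identity, we get for $w\in\mathcal W^j$

$$\operatorname{osc}_{K_w\cap V_*}u\le\mathcal E(u\circ\psi_w)^{1/p}\le\big(2^{-j}\mathcal E(u)\big)^{1/p}.\tag{5.3}$$

The cells of $\mathcal W^j$ containing a point $x$ form a neighbourhood of $x$. If there are several of them, then $x\in V_*$. So the oscillation of $u$ on this neighbourhood is at most twice the right-hand side of (5.3).

Thus every function of finite energy extends continuously to $K$, and we may regard $\mathcal E$ as a functional on $C(K)$. It satisfies (E3) and (E4). Completeness in (E1) follows from the oscillation bound and lower semicontinuity.

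*Density.* Given two disjoint closed sets, take neighbourhoods $X$ and $Y$ of them at positive distance. By Lemma 5.2 there are $u_m:V_m\to[0,1]$, equal to $1$ on $X$ and to $0$ on $Y$, with $E_m(u_m)\le C$.

A subsequence converges pointwise on $V_*$ to some $u$, and $E_F(u|_F)\le C$ for all $F$. So $u\in\mathcal F$, and $u$ equals $1$ on the first closed set and $0$ on the second. Linear combinations of such functions and of the constants are dense in $C(K)$. This proves (E2). ∎

**Corollary 5.4.** *Let $p=2$, and let $\mu$ be any finite Borel measure on $K$ with full support. Then $(\mathcal E,\mathcal F)$ is a regular, strongly local Dirichlet form on $L^2(K,\mu)$, with compact resolvent, that vanishes only on the constants. In particular it defines a diffusion on $K$.*

Proof. By (E1), the norm $(\mathcal E(u)+\|u\|_2^2)^{1/2}$ dominates a multiple of the uniform norm and is complete. The Markov property is (E3), and regularity is (E2). Bounded subsets of $\mathcal F$ are equicontinuous by (5.3), so the resolvent is compact.

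Suppose that $u$ is constant near the support of $v$. For large $j$, on every cell of $\mathcal W^j$ one of the two functions is constant. Then (E4) gives $\mathcal E(u,v)=0$. ∎

**Remark 5.5.** At most $DNL$ cells are resistive, and their weights are at least a constant times $L^{p-1}$. All other weights are at least $M$. Given $\theta>1$, we may take first $L$ and then $M$ as large as we like, and obtain

$$\sum_wr_w^{-\theta/(p-1)}<1.$$

For $p=2$, this shows that the Hausdorff dimension of $K$ in the resistance metric can be made arbitrarily close to $1$.

**Remark 5.6.** Network forms have the generalized contraction property of Kajino and Shimizu [12], which passes to traces and to limits. So $\mathcal E$ is a $p$-resistance form in their sense.

## 6. Euclidean and P.C.F. Fractals

We now verify (O) in the cases listed in the Introduction. For a P.C.F. self-similar structure with boundary $V^{(0)}$, we use three facts from [13]. Different cells $K_w$ and $K_{w'}$ of the same level meet inside $\psi_w(V^{(0)})\cap\psi_{w'}(V^{(0)})$. The number of addresses of a point is bounded. The diameters of the cells of level $n$ tend to $0$.

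**Lemma 6.1.** *A connected P.C.F. self-similar set with more than one point has a compatible metric for which (F) and (O) hold. One can take as $\mathcal W_\rho$ the level $n$ such that $\lambda^n\le\rho<\lambda^{n-1}$, for a suitable $\lambda<1$.*

Proof. Condition (F) is clear. Choose $n_0$ such that no chain of at most four successively intersecting cells of level $n_0$ joins two different points of $V^{(0)}$. For $x\neq y$, let $n(x,y)$ be the largest $n$ such that $x$ and $y$ lie in intersecting, possibly equal, cells of level $n$. Put $n(x,x)=\infty$. We claim that

$$n(x,z)\ge\min\{n(x,y),n(y,z)\}-n_0.$$

Indeed, suppose that the minimum is at least $n+n_0$. Then $x$ and $z$ are joined by a chain of at most four cells of level $n+n_0$. Group consecutive members of the chain that have the same ancestor of level $n$.

A group other than the first and the last is entered and left at boundary points of its ancestor. These two points coincide by the choice of $n_0$. So the first and the last ancestors intersect, which proves the claim.

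Take $\lambda<1$ with $\lambda^{n_0}\ge1/2$, and put $\varrho(x,y)=\lambda^{n(x,y)}$. Then $\varrho(x,z)\le2\max\{\varrho(x,y),\varrho(y,z)\}$. By Frink's lemma [7], the infimum $d(x,y)$ of the sums $\sum\varrho(x_i,x_{i+1})$ over finite sequences from $x$ to $y$ is a metric, with $\varrho/4\le d\le\varrho$. It induces the topology of $K$.

Each $\psi_i$ is $\lambda$-Lipschitz for $\varrho$, and hence for $d$. Rescale $d$ so that $K$ has diameter $1$. A ball of radius $4\lambda^{n-1}$ centred at $x$ lies in $\{y:n(x,y)\ge n-n_1\}$ for a fixed $n_1$. Each cell meets a bounded number of cells of its own level. Hence the ball meets a bounded number of cells of level $n$. ∎

**Theorem 6.2.** *Let $1<p<\infty$, and let $K$ be connected, with more than one point.*

*i) Suppose that $K$ is generated by similarities of $\mathbb R^\nu$ satisfying (F) and the open set condition. Let $c_w$ be the ratio of $\psi_w$, and let $\mathcal W_\rho$ be the set of the minimal words with $c_w\le\rho$. Then $\mathcal W_\rho$ carries a regular self-similar $p$-energy for all sufficiently small $\rho$.*

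*ii) If $\nu=2$, the open set condition can be omitted in i).*

*iii) If $K$ is a P.C.F. self-similar set, then every sufficiently high level carries a regular self-similar $p$-energy. Its trace on $V^{(0)}$ is an eigenform of the renormalization operator of that level.*

Proof. For i), let $U$ be a bounded open set as in the open set condition, so that $K\subseteq\overline U$ [11]. The sets $\psi_w(U)$, $w\in\mathcal W_\rho$, are disjoint. Each has diameter at most a constant times $\rho$, and contains a ball of radius comparable to $\rho$. Comparing volumes gives (O), and Theorem 5.3 applies.

For ii), we use the theorem of Bandt and Rao [1]: a connected self-similar set in the plane whose pieces meet in finite sets satisfies the open set condition.

For iii), apply Lemma 6.1 and Theorem 5.3, choosing $V_*\supseteq V^{(0)}$. In (5.2) take $F=V^{(0)}$, which contains $J_0$ and is contained in $F'$. Taking the trace on $V^{(0)}$ gives the eigenform equation. ∎

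By Peirone's example [18], level $1$ does not always suffice in iii).

## 7. A Fractal with No Self-Similar Energy at Any Level

In this section we use a weaker notion of energy, which allows any positive weights and allows discontinuous functions in the domain.

A *self-similar Dirichlet form* for a refinement $\mathcal W$ is a regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(K,\mu)$, where $\mu$ is some finite Borel measure with full support, with the following properties. Here $\mathcal C=\mathcal F\cap C(K)$.

- The functions of zero energy are exactly the constants.
- A continuous function $u$ belongs to $\mathcal C$ if and only if $u\circ\psi_w\in\mathcal C$ for all $w\in\mathcal W$.
- There are weights $r_w>0$ such that $\mathcal E(u)=\sum_{w\in\mathcal W}r_w\mathcal E(u\circ\psi_w)$ on $\mathcal C$.

The forms of Corollary 5.4 are of this type.

**Theorem 7.1.** *There are six similarities of $\mathbb R^3$, satisfying the open set condition, whose attractor is connected and has no self-similar Dirichlet form for any refinement.*

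Proof. The attractor will contain a square, and one of its pieces will hang from a single point of a copy of that square. Being able to cross this point forces the weights of the square to be large. With such weights, only functions that are constant on the square have finite energy.

*The maps.* The alphabet is $\{1,2,3,4,a,b\}$. Let $S=[0,1]^2\times\{0\}$, let $\partial S$ be the union of its four sides, let $o$ be the origin, and let $c$ be the centre of $S$. Let $P$ be the solid pyramid with base $S$ and apex $c+(0,0,\frac14)$. The maps $\psi_1,\dots,\psi_4$ are the homotheties of ratio $\frac12$ centred at the corners of $S$.

Choose a sequence $\omega$ in the letters $1,\dots,4$ with the following property.

$(*)$ For every refinement $\mathcal W$ and every nonempty word $v$ in the letters $1,\dots,4$, there are arbitrarily long initial segments $w$ of $a\omega$ that are concatenations of words of $\mathcal W$ and are followed by $2^{|w|^2}$ copies of $v$.

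Such a sequence exists because there are countably many pairs $(\mathcal W,v)$. We treat each pair infinitely often. At each stage we append letters $1$ until we reach a concatenation of words of $\mathcal W$, and then append the copies of $v$. Let $y_0\in S$ be the point with address $\omega$. It is different from $o$.

The open cone $T=\{c+(x,y,z):z>\frac12\sqrt{x^2+y^2}\}$ misses $\psi_1(P),\dots,\psi_4(P)$. The pyramid $P$ lies in the positive octant. After a rotation that makes its axis vertical, this octant lies in $\{z\ge\sqrt{(x^2+y^2)/2}\}$. Hence there is a similarity $\psi_a$ of small ratio such that

$$\psi_a(o)=c,\qquad \psi_a(P)\setminus\{c\}\subseteq T\cap\operatorname{int}P.$$

Put $x_0=\psi_a(y_0)$. Choose $\psi_b$ of still smaller ratio, with $\psi_b(o)=x_0$ and $\psi_b(P)\subseteq T\cap\operatorname{int}P$. We require that $\psi_b(P)\setminus\{x_0\}$ lie strictly on the side of the plane of $\psi_a(S)$ opposite to $\psi_a(P)$.

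The open set condition holds with $\operatorname{int}P$. The attractor satisfies $S\subseteq K\subseteq P$. The pieces $K_1,\dots,K_4,K_a$ all contain $c$, and $K_a\cap K_b=\{x_0\}$, so $K$ is connected by Hata's criterion [9].

The piece $K_b$ meets the other pieces only at $x_0$. If $v$ is a word in $1,\dots,4$, then $K_v$ meets the other cells of a refinement containing $v$ only in $\psi_v(\partial S)$. Similarly, $K_{av}$ meets the other cells only in $\psi_{av}(\partial S)\cup\{x_0\}$.

Suppose that $(\mathcal E,\mathcal F)$ is a self-similar Dirichlet form for some $\mathcal W$. Extend the weights multiplicatively to concatenations. Let $\mathcal W_S$ be the set of words of $\mathcal W$ in the letters $1,\dots,4$. The corresponding squares tile $S$, so $\sum_{t\in\mathcal W_S}c_t^2=1$, where $c_t=2^{-|t|}$.

We use the following observation twice.

$(**)$ There is no sequence $f_j\in\mathcal C$ with $0\le f_j\le1$ and $\mathcal E(f_j)\to0$ that equals $1$ on a fixed nonempty open set and $0$ on another.

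Indeed, a weak limit in $L^2(K,\mu)$ would be a nonconstant function of zero energy.

*Step 1: $\theta:=\sum_{t\in\mathcal W_S}c_t^2/r_t<1$.* Call a concatenation $v$ of words of $\mathcal W_S$ *inner* if $\psi_v(S)$ misses $\partial S$. We show that $r_v>1$ for every inner $v$.

Suppose instead that $r_v\le1$. The cell $K_v$ misses $\partial S$. By regularity there is $\varphi\in\mathcal C$, with $0\le\varphi\le1$, equal to $1$ on $K_v$ and to $0$ on $\partial S$. Put $\varphi_1=\varphi$. Define $\varphi_{j+1}$ as $1+\varphi_j\circ\psi_v^{-1}$ on $K_v$ and as $\varphi$ elsewhere.

By induction, $\varphi_j$ belongs to $\mathcal C$, vanishes on $\partial S$, takes values in $[0,j]$, and equals $j$ on $K_{v^j}$. Moreover,

$$\mathcal E(\varphi_{j+1})=\mathcal E(\varphi)+r_v\mathcal E(\varphi_j),\qquad\text{so that}\qquad\mathcal E(\varphi_j)\le j\,\mathcal E(\varphi).$$

Take $w$ as in $(*)$, and put $j=2^{|w|^2}$. Define $f$ as $j^{-1}\varphi_j\circ\psi_w^{-1}$ on $K_w$, as $1$ on $K_b$, and as $0$ elsewhere. Since $x_0\in K_{wv^j}$, this function is continuous. It belongs to $\mathcal C$, and

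$$\mathcal E(f)\le r_w\,2^{-|w|^2}\mathcal E(\varphi).$$

The right-hand side tends to $0$ as $|w|\to\infty$, because $r_w$ grows at most exponentially. These functions equal $1$ on $K_b$ and $0$ outside $K_a\cup K_b$, contradicting $(**)$.

Now fix an inner word $v$ and let $t\in\mathcal W_S$. All the words $t^jv$ are inner, so $r_t^jr_v>1$ for all $j$. Hence $r_t\ge1$. Since $r_v>1$, some $r_t$ exceeds $1$. Thus $\theta<1$.

*Step 2: there is $C$ such that*

$$|u(x_0)-u(\psi_tx_0)|^2\le C\,\mathcal E(u)\qquad(u\in\mathcal C,\ t\in\mathcal W_S).\tag{7.1}$$

Otherwise, after normalizing and truncating, we find $t$ and functions $u_j\in\mathcal C$ with

$$0\le u_j\le1,\qquad u_j(x_0)=1,\qquad u_j(\psi_tx_0)=0,\qquad\mathcal E(u_j)\to0.$$

Replace $u_j$ by $1$ on $K_b$ and by $0$ on $K_{tb}$. These two sets are unions of cells of $\mathcal W^2$, and they meet the other cells only at $x_0$ and $\psi_tx_0$ respectively. So the new functions belong to $\mathcal C$, and their energies are no larger. This contradicts $(**)$.

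*Step 3: every $u\in\mathcal C$ is constant on $S$.* For $w\in\mathcal W_S^m$ put $u_w=u(\psi_wx_0)$. Let $g_m$ be the step function on $S$ equal to $u_w$ on $\psi_w(S)$. Off the dyadic lines, $g_m\to u$ uniformly.

Consider the total variation of $g_{m+1}-g_m$ along a segment crossing $S$ parallel to the first axis, and integrate it over the position of the segment. By (7.1) and the Cauchy–Schwarz inequality, the result is at most

$$2\sum_{w\in\mathcal W_S^m}\sum_{t\in\mathcal W_S}c_{wt}|u_{wt}-u_w|\le C'\sum_{w\in\mathcal W_S^m}c_w\,\mathcal E(u\circ\psi_w)^{1/2}\le C'\,\theta^{m/2}\,\mathcal E(u)^{1/2}.$$

This is summable in $m$. So on almost every such segment, $u$ is a sum of step functions with summable variations. Its derivative there is a purely atomic measure, which must vanish because $u$ is continuous.

Thus $u$ is constant on almost every such segment, and by continuity on all of them. The same holds in the other direction, so $u$ is constant on $S$. This contradicts the density of $\mathcal C$ in $C(K)$. ∎
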